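# A short proof that online independent set with late accepts and rejects has competitive ratio 3√3/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boyar, Favrholdt, Kotrbčík and Larsen proved that online Independent Set has deterministic competitive ratio exactly $3\sqrt3/2$ when a vertex may be accepted late and later discarded, but never accepted again. We give a short, self-contained proof of both bounds. The upper bound is one observation about consecutive solutions and a geometric series. The lower bound counts the vertices on one side of a complete bipartite graph and takes a limit.

## 1. The theorem

The vertices of a graph arrive one at a time, each with its edges to earlier vertices. After each arrival, a deterministic online algorithm holds an independent set $S$, initially empty. In the *Late Accept/Reject model*, it may add vertices to $S$ and remove vertices from $S$ at any step, but a removed vertex can never be added again. Call a removed vertex *dead*, and every other vertex that has arrived *live*.

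Let $\mathrm{OPT}$ be the maximum size of an independent set in the graph revealed so far, dead vertices included. An algorithm is *$c$-competitive* if there is a constant $b$ such that

$$\mathrm{OPT}\le c\,|S|+b$$

at the end of every finite input. Every prefix of an input is itself an input, so this inequality then holds after every step. The algorithm is *strictly* $c$-competitive if one can take $b=0$.

**Theorem** (Boyar, Favrholdt, Kotrbčík and Larsen [1]). *For Independent Set in the Late Accept/Reject model:*

*(a) there is a strictly $3\sqrt3/2$-competitive algorithm;*

*(b) no deterministic algorithm is $c$-competitive for any $c<3\sqrt3/2$, whatever the additive constant.*

As in [1], running time is unrestricted.

### The previous proof

The only earlier proof I know is that of [1]. My comparison is with its arXiv version; I have not seen the text of the journal version.

For (a), the algorithm of [1] repeatedly exchanges part of its solution for a set at least $\sqrt3$ times as large, always choosing an exchange that removes the fewest vertices. The analysis divides the vertices into four classes and splits each class by membership in an optimal solution. It then combines four lemmas about the sizes of these sets.

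For (b), the adversary of [1] creates an unbounded number of "bags" of vertices, with adjacencies that depend on which vertices are dead. The algorithm can return to an old bag, so the proof arranges the bags in a tree, bounds its degree and extracts a long path. A backward induction along this path produces two coupled sequences of coefficients. These are handled by an oscillation theorem for difference equations and the explicit solution of a cubic. A further argument deals with the additive constant.

### What is new and what is borrowed

The contribution is the proof, which rests on two observations.

1. Suppose the algorithm only ever switches to a maximum independent set of the *live* vertices. Then two consecutive solutions together contribute to $\mathrm{OPT}$ at most the size of the later one. This replaces the exchange rule and all four lemmas.
2. In a complete bipartite graph, the sets that the algorithm abandons when it changes sides are disjoint, and every second one lies on the same side. This already forces the tight ratio, so the bags and the tree are unnecessary.

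Several ingredients have precedents. The threshold $\sqrt3$ is from [1]. Switching to an optimum when it has become a fixed factor better is the standard doubling idea. Liu and Toole-Charignon [3] use it in their Target-and-Switch algorithm for amortized recourse, a model in which removed vertices may return. They also use the adversary of Section 3, to prove a lower bound on recourse. Complete bipartite graphs with alternating arrivals appear earlier in work of Wang and Wong on online vertex cover [4].

The recurrence $s_{j+1}=c(s_j-s_{j-2})$ occurs in [1]. Dürr, Jeż and Thang [2] had analysed it for a scheduling problem, by proving that the ratios of consecutive terms decrease. We also look at these ratios, but only take their upper limit. This applies directly to an inequality and removes the additive constant at no extra cost.

The proofs below use no result from these papers.

### The constant

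Both bounds come from the function

$$f(r)=r+\frac1r+\frac1{r^3}+\frac1{r^5}+\cdots=\frac{r^3}{r^2-1}\qquad(r>1).$$

Its minimum is $f(\sqrt3)=3\sqrt3/2$, because

$$f(r)-\frac{3\sqrt3}{2}=\frac{(r-\sqrt3)^2\,(2r+\sqrt3)}{2(r^2-1)}.\tag{1}$$

## 2. Proof of the upper bound

Let $r=\sqrt3$.

> **Algorithm.** After each arrival, find a maximum independent set $M$ among the live vertices. If $|M|>r|S|$, replace $S$ by $M$. Otherwise do nothing.

A replacement removes $S\setminus M$ and adds $M\setminus S$. It is legal because $M$ contains no dead vertex.

Fix an input, and let $\emptyset=S_0,S_1,\dots,S_m$ be the successive values of $S$, so that $|S_i|>r|S_{i-1}|$. Let $O$ be a maximum independent set of the final graph. We count its live and dead vertices separately.

**Live vertices.** At the end of any step we have $|M|\le r|S|$, whether or not a replacement took place. The vertices of $O$ that are live at the end were a candidate for $M$ in the last step. So there are at most $r|S_m|$ of them.

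**Dead vertices.** When $S_i$ was chosen, every vertex of $S_{i-1}\cup S_i$ was live. The independent set $O\cap(S_{i-1}\cup S_i)$ was therefore a candidate for $M$, and so

$$|O\cap(S_{i-1}\cup S_i)|\le|S_i|.\tag{2}$$

Every dead vertex lies in $S_1\cup\dots\cup S_{m-1}$. This union is covered by the sets $S_{i-1}\cup S_i$ for the positive indices $i=m-1,m-3,\dots$. By (2), $O$ has at most $|S_{m-1}|+|S_{m-3}|+\cdots$ dead vertices.

Adding the two counts and using $|S_{m-k}|\le r^{-k}|S_m|$ gives

$$|O|\le\Big(r+\frac1r+\frac1{r^3}+\cdots\Big)|S_m|=f(r)\,|S_m|=\frac{3\sqrt3}{2}\,|S_m|.\qquad\blacksquare$$

## 3. Proof of the lower bound

Fix a $c$-competitive algorithm with additive constant $b$. Necessarily $c\ge1$. The adversary builds a complete bipartite graph: each new vertex is put on one of two sides and joined to all vertices of the other side. The algorithm can thus hold vertices of only one side at a time.

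> **Adversary.** In phase $j=1,2,\dots$, add vertices to the left side if $j$ is odd and to the right side if $j$ is even. End the phase as soon as the algorithm holds a vertex of the growing side.

From the start of a phase until its last arrival, the solution lies in the side that is not growing. Every phase ends, since otherwise $|S|$ would stay bounded while $\mathrm{OPT}$ grew without bound.

**Counting.** Let $H_j$ be the solution just before the last arrival of phase $j$. After that arrival the algorithm holds a vertex adjacent to all of $H_j$, so all of $H_j$ dies. The sets $H_1,H_2,\dots$ are therefore pairwise disjoint. Put

$$s_j=|H_j|+|H_{j-2}|+|H_{j-4}|+\cdots,$$

where the sum runs over positive indices.

The sets $H_{j+1},H_{j-1},\dots$ all lie in the side that grows in phase $j$. This side does not grow in phase $j+1$, so it has at least $s_{j+1}$ vertices at the end of phase $j$. One arrival earlier, it was an independent set of size at least $s_{j+1}-1$, and the algorithm held $H_j$. Competitiveness gives

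$$s_{j+1}-1\;\le\;c\,|H_j|+b\;=\;c\,(s_j-s_{j-2})+b\qquad(j\ge3).\tag{3}$$

At that same moment the graph was bipartite with at least $j-1$ vertices, so $(j-1)/2\le c|H_j|+b$. Hence $s_j\to\infty$.

**The limit.** Let

$$q=\limsup_{j\to\infty}\frac{s_{j+1}}{s_j}.$$

Since $s_j\to\infty$, we have $q\ge1$, and (3) shows that $q\le c$. The ratio $s_j/s_{j-2}$ is a product of two consecutive ratios, so its upper limit is at most $q^2$. Equivalently, $\liminf s_{j-2}/s_j\ge q^{-2}$.

Divide (3) by $s_j$ and take upper limits. The constant terms vanish, leaving

$$q\le c\,(1-q^{-2}).$$

This rules out $q=1$, so $q>1$. By (1),

$$c\;\ge\;\frac{q^3}{q^2-1}\;=\;f(q)\;\ge\;\frac{3\sqrt3}{2}.\qquad\blacksquare$$

## 4. Two by-products

**Bipartite graphs.** The lower bound holds even if the input is promised to be a complete bipartite graph and each vertex arrives labelled with its side. The algorithm computes one maximum independent set of an induced subgraph per arrival. On bipartite graphs it therefore attains the optimal ratio $3\sqrt3/2$ in polynomial time.

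**Weights and other constraints.** Section 2 uses only that subsets of feasible sets are feasible and that size is nonnegative and additive. Replace cardinality by total weight throughout. The same proof then gives a strictly $3\sqrt3/2$-competitive Late Accept/Reject algorithm for finding a maximum-weight set in any downward-closed family with nonnegative weights. Here the algorithm is assumed to know which sets of arrived elements are feasible. Examples are weighted independent set, maximum induced forest and maximum induced planar subgraph.

## References

[1] J. Boyar, L. M. Favrholdt, M. Kotrbčík and K. S. Larsen. *Relaxing the irrevocability requirement for online graph algorithms.* arXiv:1704.08835, 2017. Journal version: Algorithmica 84, 2022.

[2] C. Dürr, Ł. Jeż and Nguyen Kim Thang. *Online scheduling of bounded length jobs to maximize throughput.* arXiv:0902.2209, 2009.

[3] H.-H. Liu and J. Toole-Charignon. *The power of amortized recourse for online graph problems.* arXiv:2206.01077, 2022.

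[4] Y. Wang and S. C.-w. Wong. *Online vertex cover and matching: beating the greedy algorithm.* arXiv:1305.1694, 2013.
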